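\documentclass[reqno,12pt]{amsart}
\usepackage{geometry}
\usepackage{amsfonts,amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,citecolor=blue,linkcolor=blue]{hyperref}
\newcommand{\PP}{\mathbb P}
\newcommand{\EE}{\mathbb E}
\newcommand{\ve}{\varepsilon}
\newcommand{\mS}{\mathcal S}
\newcommand{\mF}{\mathcal F}
\newcommand{\mC}{\mathcal C}
\newcommand{\mN}{\mathcal N}
\newcommand{\one}{\mathbf 1}
\DeclareMathOperator{\Var}{Var}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{remark}{Remark}
\newtheorem{definition}{Definition}
\newtheorem{example}{Example}

\title[The strong law for inhomogeneous Markov chains]{On the strong law of large numbers for inhomogeneous Markov chains: a necessary and sufficient condition}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

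\begin{abstract}
We give a necessary and sufficient condition for a time-inhomogeneous Markov chain on a finite state space to satisfy the strong law of large numbers for all bounded observables. Nothing is assumed on the transition matrices, and the result extends to countable spaces when the largest atom of the law does not vanish. The condition involves only the probabilities of visiting and returning to one sequence of states. When this sequence has inertia, the strong law for its frequency of visits already implies the strong law for every observable. For evolution models with inertia, whose mutation rates may depend arbitrarily on the state and on time, this determines exactly when selection in distribution implies almost sure convergence of the occupation measure. We deduce two explicit tests, in terms of flows across cuts and of escape probabilities.
\end{abstract}

\maketitle

\section{Introduction}

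Stochastic models of evolution use rare mutations to select among the possible outcomes of a learning process \cite{KMR,You,Ell}. What they select depends on how the mutation rates vary with the state \cite{BL} and with time \cite{Rob,Pak}. Once the rates vary with time, the process is an inhomogeneous Markov chain, and selection usually means convergence of its law. A population, however, lives through a single history. Bena\"im, Bravo and Faure \cite{BBF} therefore ask for almost sure convergence of the fraction of time spent in each state. They prove it when the transition probabilities behave like powers of one parameter, this parameter decays smoothly like $n^{-A}$, and the energy barrier of the model is less than $1/(2A)$.

Behind their result lies an older question: which inhomogeneous Markov chains obey the strong law of large numbers? For sums of independent variables, necessary and sufficient conditions were found by Prokhorov \cite{Pro} and Nagaev \cite{Nag}. The finite chains that forget their initial state have also been characterized for a long time \cite{Haj}. For the strong law, the results we know either give sufficient conditions or treat special families of chains (see Section~\ref{sec:related}). Engl\"ander and Volkov \cite{EV} raise the question for the symmetric chain on two states, and answer it in part.

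\subsection{Our Contributions}
Theorem~\ref{thm:main} answers this question for every finite chain and the class of all bounded observables. It requires no irreducibility, reversibility, aperiodicity, monotonicity or regularity in time. One fixes a sequence of states whose probabilities do not vanish, for instance the most likely ones. The strong law is then decided by the two-time probabilities of visiting this sequence, through a series over dyadic blocks.

Theorem~\ref{thm:one} deals with the occupation measure. Under an inertia assumption, the strong law for the frequency of one state implies the strong law for all observables, so the criterion is exact for the occupation measure as well. Corollaries~\ref{cor:cut} and~\ref{cor:cap} turn it into tests on the one-step matrices. The first allows arbitrarily irregular rates. The second allows a different rate of decay for each transition.

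Both theorems rest on Theorem~\ref{thm:finite}, which bounds the deviation probabilities of a chain from above and from below by the same quantity. Its constants do not depend on the time horizon or on the number of states.

\subsection{Organization of the paper}
Section~\ref{sec:model} contains the definitions and the statements. We apply them in Section~\ref{sec:examples} and compare them with earlier work in Section~\ref{sec:related}. Section~\ref{sec:proof} derives the two theorems from a few estimates. These estimates and the corollaries are proved in the Appendix.

\section{Model and main result}\label{sec:model}

Let $(X_n)_{n\ge1}$ be a Markov chain on a finite or countable set $\mS$, with arbitrary initial law and arbitrary transition matrices $(P_n)_n$. We write $\mF_n=\sigma(X_u:u\le n)$, and $v_n=\frac1n\sum_{u\le n}\delta_{X_u}$ for the occupation measure.

\subsection{The strong law and reference sequences}

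\begin{definition}
An \emph{observable} is a sequence of functions $f_n:\mS\to[0,1]$. The chain \emph{satisfies the strong law} if, for every observable,
\[
\frac1n\sum_{u=1}^n\big(f_u(X_u)-\EE f_u(X_u)\big)\longrightarrow0\quad\text{almost surely.}
\]
\end{definition}

If the strong law holds and $X_n$ converges in distribution to $\pi$, then $v_n\to\pi$ almost surely.

\begin{definition}
Given states $(z_n)_n$, put $Z_n=\{X_n=z_n\}$ and $q_n=\PP(Z_n)$. We call $(z_n)_n$ a \emph{reference sequence} if $\liminf q_n>0$. It has \emph{inertia} if $\liminf\PP(Z_n\cap Z_{n+1})>0$.
\end{definition}

Every finite chain has a reference sequence, since the most likely state has probability at least $1/|\mS|$. When $Z_u$ occurs we say that there is a \emph{visit} at time $u$. The return probabilities are
\[
p(s,t)=\PP(Z_t\mid Z_s),\qquad s\le t.
\]

\subsection{Weights and packings}
An \emph{interval} $I=[s,t]$ is a finite nonempty set of consecutive integers, and its length $|I|$ is its cardinality. We denote by $\mN(I)$ the event that there is no visit during $I$, and we then say that $I$ is \emph{missed}.

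\begin{definition}
A \emph{weight} on an interval $T$ is a map $\sigma$ from the subintervals of $T$ to $[0,1/4]$. For $\delta\in(0,1)$, its \emph{packing value} is
\[
\Gamma_\sigma(\delta)=\max\Big\{\prod_i\sigma(I_i)\ :\ I_1,I_2,\ldots\subset T\text{ disjoint intervals},\ \sum_i|I_i|\ge\delta|T|\Big\}.
\]
\end{definition}

Let $T_k=[2^k,2^{k+1}-1]$, and let $\PP_k=\PP(\,\cdot\mid Z_{2^{k-1}})$ be the law of the chain restarted from the reference state at time $2^{k-1}$. We use two weights on $T_k$:
\[
\gamma_k([s,t])=\tfrac14\big|p(s,t)-p(2^{k-1},t)\big|,\qquad \lambda_k(I)=\tfrac14\,\PP_k(\mN(I)).
\]
Their packing values measure the likeliest way for the chain to be trapped during a fraction $\delta$ of $T_k$. The restart prevents a trap that survives many blocks from being counted many times.

\subsection*{Additional notation}
The quantities above are defined for $s$ and $k$ large, and all series start from a large index. We write $a\asymp b$ if each of $a,b$ is at most a constant times the other. The letters $c,C$ denote positive constants whose values may change.

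\subsection{Main result}

\begin{theorem}\label{thm:main}
Let $(z_n)_n$ be any reference sequence. The chain satisfies the strong law if and only if
\begin{itemize}
\item[(A)] $\sup_{t\ge3s/2}|p(s,t)-q_t|\to0$ as $s\to\infty$, and
\item[(B)] $\sum_k\Gamma_{\gamma_k}(\delta)<\infty$ for every $\delta\in(0,1)$.
\end{itemize}
\end{theorem}

With inertia, a single observable decides the strong law.

\begin{theorem}\label{thm:one}
If the reference sequence has inertia, the following are equivalent.
\begin{itemize}
\item[$(i)$] $\frac1n\sum_{u\le n}(\one_{Z_u}-q_u)\to0$ almost surely.
\item[$(ii)$] The chain satisfies the strong law.
\item[$(iii)$] For every $\delta\in(0,1)$, $\PP(\mN([n,n+\lfloor\delta n\rfloor]))\to0$ and $\sum_k\Gamma_{\lambda_k}(\delta)<\infty$.
\end{itemize}
In particular, suppose that $X_n$ converges in distribution to $\pi$, and that $\liminf P_n(z,z)>0$ for some $z$ with $\pi(z)>0$. Then $v_n\to\pi$ almost surely if and only if $v_n(z)\to\pi(z)$ almost surely, if and only if $(iii)$ holds with $z_n\equiv z$.
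\end{theorem}

\begin{remark}
In an evolution model, the condition on $P_n(z,z)$ holds as soon as a selected state is a rest point of the dynamics without mutations. Inertia cannot be dropped from Theorem~\ref{thm:one}. A chain that alternates between two states, from a uniform start, satisfies $(i)$ with constant $z_n$ but does not satisfy $(ii)$. For periodic models, (A) and (B) are thus exact for the strong law, but only sufficient for $v_n-\EE v_n\to0$.
\end{remark}

We now give two explicit forms of the criterion. Call $[s,t]$ \emph{stalled} if there is a nonempty proper subset $B$ of $\mS$ with
\[
\sum_{u=s}^{t-1}\ \sum_{x\in B,\,y\notin B}\big(P_u(x,y)+P_u(y,x)\big)\le1.
\]
Intervals of length one are stalled. Let $m_k(\delta)$ be the least number of disjoint stalled subintervals of $T_k$ whose total length is at least $\delta2^k$.

\begin{corollary}\label{cor:cut}
Let $2\le|\mS|<\infty$, and assume that $\liminf\PP(X_n=X_{n+1}=x)>0$ for every $x$. Then $v_n-\EE v_n\to0$ almost surely if and only if
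\begin{equation}\label{eq:cut}
\sum_ke^{-m_k(\delta)}<\infty\quad\text{for every }\delta\in(0,1).
\end{equation}
\end{corollary}

The second form allows states of vanishing probability. If $P_n$ is irreducible, let $\pi_n$ be its invariant distribution. For $y\ne z$, let $\beta_n(y)$ be the probability that the \emph{homogeneous} chain with matrix $P_n$, started at $y$, reaches $z$ before returning to $y$.

\begin{corollary}\label{cor:cap}
Let $\mS$ be finite and each $P_n$ irreducible. Assume that, for some $L<\infty$,
\begin{equation}\label{eq:doubling}
P_m(x,y)\le LP_n(x,y)\quad\text{whenever }x\ne y\text{ and }n/2\le m\le2n.
\end{equation}
Let $z$ satisfy $\liminf\PP(X_n=X_{n+1}=z)>0$ and $\inf\pi_n(z)>0$. Then $v_n-\EE v_n\to0$ almost surely if and only if $z$ is almost surely visited infinitely often and
\begin{equation}\label{eq:cap}
\sum_n\pi_n(y)\,\beta_n(y)\,e^{-\delta n\beta_n(y)}<\infty\quad\text{for all }y\ne z\text{ and }\delta>0.
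\end{equation}
\end{corollary}

The recurrence condition is automatic for weakly ergodic chains. Indeed, the conditional probability of infinitely many visits given $\mF_m$ is then at least $\liminf q_n$, and L\'evy's zero--one law applies.

\section{Examples}\label{sec:examples}

\begin{example}\label{ex:freeze}
Let $\mathcal L$ be an irreducible Markov generator on a finite set with at least two states, and let $\pi^*$ be its invariant distribution. Suppose that
\[
P_n(x,y)=\ve_n\big(\mathcal L(x,y)+o(1)\big)\quad(x\ne y),\qquad\ve_n\to0,\qquad\sum_n\ve_n=\infty.
\]
These chains are studied in \cite{DS,BC,BBF} for monotone or regular $(\ve_n)_n$. We assume neither. The law $\mu_n$ of $X_n$ satisfies $\mu_{n+1}-\pi^*=(\mu_n-\pi^*)(\mathrm{Id}+\ve_n\mathcal L)+o(\ve_n)$. For small $\ve$, the matrix $\mathrm{Id}+\ve\mathcal L$ contracts zero-sum vectors by a factor $1-c\ve$ in $\ell^2(1/\pi^*)$. Hence $\mu_n\to\pi^*$, and Corollary~\ref{cor:cut} applies.

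The flow across each cut is of order $\sum_{s\le u<t}\ve_u$. Changing the threshold $1$ in the definition of a stalled interval changes $m_k$ by a bounded factor, which does not affect \eqref{eq:cut} (see Appendix~\ref{app:cut}). So $v_n\to\pi^*$ almost surely if and only if \eqref{eq:cut} holds, with ``stalled'' meaning $\sum_{s\le u<t}\ve_u\le1$. The answer does not depend on $\mathcal L$, and convergence is preserved when the $\ve_n$ are increased.

Corollary~\ref{cor:cut} also applies to the fair coin of \cite{EV}, which is turned over at time $n$ with probability $p_n$. It settles the strong law for every sequence with $\limsup p_n<1$.
\end{example}

\begin{example}
In Example~\ref{ex:freeze}, cut $T_k$ into $2j_k$ intervals of nearly equal length, where $j_k\to\infty$ and $j_k\le k$. Take $\ve_n=n^{-2}$ and $\ve_n=n^{-1/4}$ on alternate intervals. Then $m_k(\delta)\sim2\delta j_k$ for $\delta<1/2$. Thus $v_n\to\pi^*$ almost surely if and only if $\sum_ke^{-\delta j_k}<\infty$ for all $\delta>0$. This fails for $j_k=\lceil\log k\rceil$, although the expected number of mutations between $n$ and $(1+\delta)n$ is of order $n^{3/4}$ for each $\delta$. The failure is caused by many short traps, which is why the criterion involves families of intervals.
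\end{example}

\begin{example}
Consider two conventions with state-dependent mutations, $P_n(2,1)=1/n$ and $P_n(1,2)=1/(n\log^\theta n)$ for $n\ge3$. For every $\theta>0$, the law of $X_n$ converges to $\delta_1$ from any initial condition. The terms of \eqref{eq:cap} are of order $1/(n\log^\theta n)$. So convention $1$ is always selected in distribution, but $v_n\to\delta_1$ almost surely if and only if $\theta>1$.
\end{example}

\begin{example}
In the model of \cite{BBF}, $P_n(x,y)\asymp n^{-A\mathbf c(x,y)}$ for a cost function $\mathbf c$, so \eqref{eq:doubling} holds. Suppose that the chain is strongly ergodic with limit $\pi^*=\lim\pi_n$, and that $\lim P_n(z,z)>0$ for some $z$ with $\pi^*(z)>0$. The probability of hitting $y$ before $z$ has Dirichlet form $\pi_n(y)\beta_n(y)$ and variance at least $\pi_n(y)\pi_n(z)$. Hence $\beta_n(y)$ is at least $\pi_n(z)$ times the spectral gap of $P_n$. By \cite[Theorem 4]{BBF}, this gap is at least $cn^{-A\mathbf{e(c)}}$, where $\mathbf{e(c)}$ is the energy barrier.

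Therefore \eqref{eq:cap} holds when $A\,\mathbf{e(c)}<1$, which is the range known for reversible annealing in continuous time \cite{Mic}. By Lemma~\ref{lem:compare} below, \eqref{eq:cap} is unaffected if the off-diagonal entries are multiplied by factors bounded away from $0$ and $\infty$, however these oscillate in time.
\end{example}

\section{Related work on inhomogeneous models}\label{sec:related}

\subsection{Laws of large numbers}
Rosenblatt-Roth \cite{RR} extends classical strong laws to inhomogeneous chains under assumptions on their ergodic coefficients. Gantert \cite{Gan} applies conditions of this kind to simulated annealing. Berbee \cite{Ber} treats bounded sequences with a mixing rate that is uniform in time. Lau and Yano \cite{LY} prove a strong law on general spaces under uniform drift and minorization conditions. None of these mixing assumptions is necessary for a given chain.

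For vanishing transition probabilities, almost sure results appear in \cite{Mic,HCK,DS,EV,BC,BBF}. In the setting of Example~\ref{ex:freeze}, Bouguet and Cloez \cite{BC} prove convergence when $(\ve_n)_n$ decreases and $\sum_n(n^2\ve_n)^{-1}<\infty$. The argument of \cite{BBF} solves the Poisson equation of each $P_n$, and so needs bounds on $P_{n+1}-P_n$. It also yields rates of convergence, which we do not study. The shape of our criterion, a series over dyadic blocks that must converge for every $\delta$, is modelled on \cite{Pro,Nag}.

\subsection{Ergodicity and flows}
The selection results of \cite{Rob,Pak} concern the law of $X_n$ and use ergodic coefficients, in the tradition of \cite{Haj}. Touri and Nedi\'c \cite{TN} relate the ergodicity of products of stochastic matrices to the divergence of the flow across every cut. Corollary~\ref{cor:cut} is a counterpart for the strong law, in which the timing of the flow matters as well as its total.

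\section{Proof of Theorems \ref{thm:main} and \ref{thm:one}}\label{sec:proof}

\subsection{Overview of the proof}
We first work on a finite interval $T$, with $N=|T|$. Fix $\rho\in(0,1]$ and consider the hypotheses
\begin{align}
&q_u\ge\rho&&\text{for all }u\in T,\tag{H1}\\
&\PP(Z_u\cap Z_{u+1})\ge\rho&&\text{whenever }u,u+1\in T.\tag{H2}
\end{align}
The goal is to show that packing values and deviation probabilities are equivalent.

If the packing value is small, then the weights decay exponentially with the length, down to a small floor, outside a small set of times. A renewal inequality shows that visits are frequent, and a martingale bound gives concentration. Conversely, dependence across an interval produces a trap. We select traps that are well separated and join them through visits. For Theorem~\ref{thm:one} we must also show that the visits lost in a trap are not systematically recovered before or after it, and this is where inertia is essential.

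Two ingredients have classical antecedents. The time-dependent sets of Lemma~\ref{lem:trap} are in the spirit of the jets in Sonin's decomposition--separation theorem \cite{Son}. Lemma~\ref{lem:renewal} is an inhomogeneous relative of Kendall's theorem \cite{Ken} on renewal sequences.

\subsection{Packing estimates}
The next two lemmas are covering arguments of Vitali type, proved in Appendix~\ref{app:pack}. In both, $\sigma$ is an arbitrary weight on $T$.

\begin{lemma}\label{lem:exc}
If $\Gamma_\sigma(\delta)<e^{-R}$ with $R>0$, there is $E\subset T$ with $|E|\le2\delta N$ such that every subinterval $I$ of $T$ not contained in $E$ satisfies
\begin{equation}\label{eq:decay}
\sigma(I)\le e^{-R}+\exp\Big(-\frac{R|I|}{2\delta N}\Big).
\end{equation}
\end{lemma}

Fix integers $K\ge4$ and $h\ge1$. The \emph{enlargement} of $I=[s,t]$ is $I^*=[s-hK|I|,\,t+hK|I|]$. We call $I$ \emph{isolated} if $\sigma(J)\le4^{1-K}\sigma(I)$ for every interval $J\subset I^*\cap T$ of length $K|I|$.

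\begin{lemma}\label{lem:select}
Given $K$, $h$, $\delta\in(0,1)$ and $c_0\in(0,1]$, there is $\delta_1\in(0,1)$, depending on these numbers only, with the following property. If $\Gamma_\sigma(\delta)>0$, then at least one of the following holds.
\begin{itemize}
\item[$(a)$] Some interval $I\subset T$ has $|I|\ge\delta_1N$ and $\sigma(I)\ge\Gamma_\sigma(\delta)$.
\item[$(b)$] There are isolated intervals $I_1<\dots<I_m$, whose enlargements are disjoint and contained in $T$, with $\sum_i|I_i|\ge\delta_1N$ and $\prod_i(c_0\sigma(I_i))\ge\Gamma_\sigma(\delta)$.
\end{itemize}
In particular,
\begin{equation}\label{eq:scale}
\Gamma_\sigma(\delta)\le c_0^{-1}\,\Gamma_{c_0\sigma}(\delta_1).
\end{equation}
\end{lemma}

\subsection{Mixing estimates}
For $I=[s,t]$, let $\alpha(I)$ be the strong mixing coefficient
\[
\alpha(I)=\sup\big\{|\PP(A\cap B)-\PP(A)\PP(B)|:A\in\mF_s,\ B\in\sigma(X_u:u\ge t)\big\}.
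\]
It is a weight, it does not increase when $I$ grows, and by the Markov property it depends only on the law of $(X_s,X_t)$. If $u\le s$, $v\ge t$, $q_u\ge\rho$ and $0\le g\le1$, then
\begin{equation}\label{eq:alpha}
\big|\EE[g(X_v)\mid Z_u]-\EE g(X_v)\big|\le\alpha(I)/\rho.
\end{equation}
The following lemmas are proved in Appendix~\ref{app:mix}.

\begin{lemma}\label{lem:trap}
For every interval $I$ there are sets $B_u\subset\mS$, $u\in I$, such that
\[
\sum_{u\in I}\PP(X_u\in B_u)\le|I|/2\qquad\text{and}\qquad\PP(X_u\in B_u\text{ for all }u\in I)\ge\alpha(I)/2.
\]
\end{lemma}

\begin{lemma}\label{lem:renewal}
Assume \textup{(H1)}. Let $t_1<\dots<t_n$ in $T$ satisfy $|p(t_i,t_j)-q_{t_j}|\le\kappa^{j-i}+r$ for $i<j$, where $0\le\kappa\le\rho/8$ and $r\ge0$. The probability of no visit at any of these times is at most $(1-\rho/2)^n+2r/\rho$. If $n=2m$, then
\[
\alpha([t_1,t_n])\le2(1-\rho/2)^m+(\kappa+5r)/\rho.
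\]
\end{lemma}

\begin{lemma}\label{lem:rec}
Assume \textup{(H1)} and \textup{(H2)}. For $\eta\in(0,1)$ there is an integer $h=h(\eta,\rho)$ such that $\alpha(I)\le\eta$ whenever $I\subset T$ contains $h$ disjoint intervals, each missed with probability at most $\eta/2$.
\end{lemma}

\subsection{Estimations on a finite interval}
Consider on $T$ the weights $\gamma([s,t])=\frac14|p(s,t)-q_t|$ and $\lambda(I)=\frac14\PP(\mN(I))$, and the deviation probabilities
\begin{align*}
D(\delta)&=\sup_f\ \PP\Big(\Big|\sum_{u\in T}\big(f_u(X_u)-\EE f_u(X_u)\big)\Big|\ge\delta N\Big),\\
D_0(\delta)&=\max_J\ \PP\Big(\Big|\sum_{u\in J}(\one_{Z_u}-q_u)\Big|\ge\delta N\Big),
\end{align*}
where $f$ ranges over observables and $J$ over subintervals of $T$. Write $F\preceq G$ if for every $\delta\in(0,1)$ there are $\delta'\in(0,1)$ and $C<\infty$, \emph{depending only on $\delta$ and $\rho$}, such that $F(\delta)\le CG(\delta')$. The next result is proved in Appendix~\ref{app:finite}.

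\begin{theorem}\label{thm:finite}
Under \textup{(H1)}, we have $D\preceq\Gamma_\gamma\preceq\Gamma_\alpha\preceq D$. Under \textup{(H1)} and \textup{(H2)}, we also have $D\preceq\Gamma_\lambda\preceq D_0\le D$.
\end{theorem}

\subsection{Proof of Theorems \ref{thm:main} and \ref{thm:one}: Conclusion}
Choose $\rho$ such that $q_n\ge\rho$ for large $n$. Under inertia, require also $\PP(Z_n\cap Z_{n+1})\ge\rho$. We begin with three observations.

First, consider the condition
\begin{equation}\label{eq:weak}
\alpha([s,\lceil3s/2\rceil])\to0\quad\text{as }s\to\infty.
\end{equation}
By \eqref{eq:alpha}, it implies (A). It also implies that $\EE_kf_u(X_u)-\EE f_u(X_u)\to0$ as $k\to\infty$, uniformly over $u\in T_k$ and over observables.

Second, under (A) we have $\PP_k(Z_u)\ge\rho/2$ for $k$ large and $u\ge3\cdot2^{k-2}$. With inertia, also $\PP_k(Z_u\cap Z_{u+1})\ge\rho^2/2$. So Theorem~\ref{thm:finite} applies on $T_k$ under $\PP_k$, with constants independent of $k$. Its weights are $\gamma_k$ and $\lambda_k$. Denote its deviation probabilities by $D^{(k)}$ and $D_0^{(k)}$. Under (A), condition (B) is therefore equivalent to
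\begin{equation}\label{eq:sumD}
\sum_kD^{(k)}(\delta)<\infty\quad\text{for every }\delta\in(0,1).
\end{equation}
With inertia, one may replace $D^{(k)}$ here by $D_0^{(k)}$ or by $\Gamma_{\lambda_k}$.

Third, for events $H_k\in\sigma(X_u:u\in T_k)$,
\begin{equation}\label{eq:BC}
\PP(H_k\text{ infinitely often})=0\quad\Longrightarrow\quad\sum_k\PP_k(H_k)<\infty.
\end{equation}
Indeed, L\'evy's conditional Borel--Cantelli lemma, applied to even and odd $k$ separately, gives $\sum_k\PP(H_k\mid\mF_{2^{k-1}})<\infty$ almost surely. Hence $\Sigma=\sum_k\one_{Z_{2^{k-1}}}\PP_k(H_k)$ is almost surely finite. Choose $C$ with $\PP(\Sigma>C)\le\rho/2$. Integrating $\Sigma$ over $\{\Sigma\le C\}$ gives $\frac\rho2\sum_k\PP_k(H_k)\le C$.

\medskip
\noindent\textsc{Necessity in Theorem \ref{thm:main}.}
Assume the strong law. If \eqref{eq:weak} fails, there are disjoint intervals $I_j=[s_j,\lceil3s_j/2\rceil]$, $j\ge1$, with $\alpha(I_j)\ge c>0$. On them take $f_u=\one_{B_u}$, with the sets of Lemma~\ref{lem:trap}. The centered sum over $I_j$ is at least $s_j/4$ with probability at least $c/2$, which contradicts the strong law. So \eqref{eq:weak} and (A) hold.

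Now fix $\delta$. Choose one observable, block by block, such that the events
\begin{equation}\label{eq:Hk}
H_k=\Big\{\Big|\sum_{u\in T_k}\big(f_u(X_u)-\EE_kf_u(X_u)\big)\Big|\ge\delta2^k\Big\}
\end{equation}
satisfy $\PP_k(H_k)\ge D^{(k)}(\delta)/2$. By the strong law and the first observation, almost surely finitely many of them occur. Then \eqref{eq:BC} gives \eqref{eq:sumD}, hence (B).

\medskip
\noindent\textsc{Sufficiency in Theorem \ref{thm:main}.}
Assume (A) and (B), so that \eqref{eq:sumD} holds. Fix $f$ and $\delta$, and define $H_k$ by \eqref{eq:Hk}. Let $V_k$ be the event of a visit in the second half of $T_k$, and put $H_k'=H_k\cup V_k^c$. Then $\PP_k(H_k')\le D^{(k)}(\delta)+D^{(k)}(\rho/4)$, which is summable. For $u$ in the second half of $T_{k-1}$,
\[
\PP(H_k'\mid Z_u)=\PP_k(H_k'\mid Z_u)\le\frac2\rho\,\PP_k(H_k').
\]
The Markov property at the first visit in that half gives $\PP(V_{k-1}\cap H_k')\le\frac2\rho\PP_k(H_k')$. So almost surely, for all large $k$, the occurrence of $V_{k-1}$ implies that of $V_k\cap H_k^c$.

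The events $Z_{2^{k+1}-1}\subset V_k$ have probability at least $\rho$. By (A), the covariance of two of them tends to zero as the smaller index grows. Chebyshev's inequality shows that infinitely many of them occur almost surely. By induction on $k$, almost surely finitely many $H_k$ occur. As $\delta$ is arbitrary,
\[
2^{-k}\sum_{u\in T_k}\big(f_u(X_u)-\EE_kf_u(X_u)\big)\to0\quad\text{almost surely}.
\]
Taking expectations, bounded convergence shows that $\EE_k$ may be replaced by $\EE$. For $1\le j\le m$, apply this to the observable equal to $f$ on the first $\lfloor j2^k/m\rfloor$ points of each $T_k$ and to zero elsewhere. It follows that the centered averages of $f$ up to time $n$ have limit superior at most $1/m$ in absolute value. Letting $m\to\infty$ proves the strong law.

\medskip
\noindent\textsc{Proof of Theorem \ref{thm:one}.}
Clearly $(ii)$ implies $(i)$. By Lemma~\ref{lem:rec}, the first condition in $(iii)$ implies \eqref{eq:weak}. Hence $(iii)$ implies (A) and \eqref{eq:sumD}, and so $(ii)$.

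Finally, assume $(i)$. Since $q_n\ge\rho$, the first condition in $(iii)$ holds, and hence so does \eqref{eq:weak}. For any intervals $J_k\subset T_k$ we then have $2^{-k}\sum_{u\in J_k}(\one_{Z_u}-\PP_k(Z_u))\to0$ almost surely. Taking $J_k$ to attain $D_0^{(k)}(\delta)$ and using \eqref{eq:BC}, we get $\sum_kD_0^{(k)}(\delta)<\infty$ for every $\delta$. The second observation yields the rest of $(iii)$. \qed

\appendix

\section{Proof of Lemmas \ref{lem:exc} and \ref{lem:select}}\label{app:pack}
Every finite family of intervals has a disjoint subfamily covering at least half of its union. To find one, order a minimal subcover from left to right and keep either its even or its odd members.

\begin{proof}[Proof of Lemma \ref{lem:exc}]
Let $E$ be the union of the intervals that violate \eqref{eq:decay}. Each has weight greater than $e^{-R}$, hence length less than $\delta N$. If $|E|>2\delta N$, there is a disjoint family of them with total length in $[\delta N,2\delta N)$. The product of its weights exceeds $e^{-R}$, a contradiction.
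\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:select}]
Put $L=2hK+1$, choose $\nu\ge1$ with $4^{1-\nu}\le c_0$, and set $\delta_1=\delta/(8L\nu)$. Write $\Gamma_\sigma(\delta)=e^{-R}$ and $\theta=2R/(\delta N)$. Call $I$ \emph{cheap} if $\sigma(I)\ge e^{-\theta|I|}$, and \emph{short} if $|I|<\delta_1N$. Suppose that $(a)$ fails, so that every interval of weight at least $e^{-R}$ is short.

Take a family attaining $\Gamma_\sigma(\delta)$. All its members are short. Those that are not cheap have total length at most $R/\theta=\delta N/2$, so the cheap ones cover at least $\delta N/2$ points.

Let $I$ be cheap and short. If it is not isolated, there is $J\subset I^*\cap T$ of length $K|I|$ with
\[
\sigma(J)>4^{1-K}\sigma(I)\ge\sigma(I)^K\ge e^{-\theta|J|}.
\]
So $J$ is cheap. Since $|J|\le\delta N/2$, its weight is at least $e^{-R}$, and it is also short. We replace $I$ by $J$ and repeat. Lengths are multiplied by $K$ at each step, so the process stops at a cheap, short, isolated interval $I'$. In a step from $I$ to $J$, every point of $I$ is within $2h|J|$ of every point of $J$. Summing over the steps, the initial interval lies within $4h|I'|$ of $I'$, hence in the enlargement of $I'$.

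The enlargements of the final intervals therefore cover at least $\delta N/2$ points of $T$. Each has length less than $L\delta_1N\le\delta N/8$, so those not contained in $T$ cover at most $\delta N/4$ points of $T$. Among the others, some disjoint subfamily covers at least $\delta N/8$ points. The corresponding isolated intervals have total length at least $\delta N/(8L)\ge\delta_1N$. As they are short, we can keep some of them with total length in $[\delta_1N,2\delta_1N)$. For these,
\[
\prod_i(c_0\sigma(I_i))\ge\prod_i\sigma(I_i)^\nu\ge e^{-2\nu\theta\delta_1N}\ge e^{-R}.
\]
This is $(b)$. Either alternative gives \eqref{eq:scale}.
\end{proof}

\section{Proof of Lemmas \ref{lem:trap}, \ref{lem:renewal} and \ref{lem:rec}}\label{app:mix}

\begin{proof}[Proof of Lemma \ref{lem:trap}]
Let $I=[s,t]$, and choose $A,B$ as in the definition of $\alpha(I)$ with $|\PP(A\cap B)-\PP(A)\PP(B)|\ge\alpha(I)/2$. For $u\in I$, the centered martingale $M_u=\PP(B\mid\mF_u)-\PP(B)$ is a function of $X_u$, bounded by one in absolute value. We have $\EE M_s^+=\EE M_s^-\ge|\EE[\one_AM_s]|\ge\alpha(I)/2$. Let $\tau$ be the first $u\in I$ with $M_u\le0$, or $t$ if there is none. Then
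\[
\EE M_s^+=\EE[M_\tau;M_s>0]\le\PP(M_u>0\text{ for all }u\in I).
\]
The same holds for $-M$. One of the two signs satisfies $\sum_{u\in I}\PP(\pm M_u>0)\le|I|/2$, and it defines the sets $B_u$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:renewal}]
Let $a_j$ be the probability of no visit at $t_1,\dots,t_j$, with $a_0=1$, and let $b_j=a_{j-1}-a_j$. Decomposing at the first of these times with a visit, we get $q_{t_j}=b_j+\sum_{i<j}b_i\,p(t_i,t_j)$. Since $\sum_{i<j}b_i=1-a_{j-1}$ and $b_i\le a_{i-1}$,
\[
a_j=(1-q_{t_j})a_{j-1}+\sum_{i<j}b_i\big(p(t_i,t_j)-q_{t_j}\big)\le(1-\rho)a_{j-1}+\sum_{i<j}a_{i-1}\kappa^{j-i}+r.
\]
Put $\vartheta=1-\rho/2\ge1/2$, and suppose that $a_i\le\vartheta^i+2r/\rho$ for $i<j$. As $\sum_{l\ge1}(2\kappa)^l\le\rho/2$, we obtain $a_j\le\vartheta(\vartheta^{j-1}+2r/\rho)+r=\vartheta^j+2r/\rho$. This proves the first claim.

Now let $A\in\mF_{t_1}$ and $B\in\sigma(X_u:u\ge t_n)$. For $i\le m<j$, let $U_i$ be the event that the first visit among $t_1,\dots,t_n$ is at $t_i$, and $V_j$ the event that the last is at $t_j$. By the Markov property,
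\[
\PP(A\cap U_i\cap V_j\cap B)=\PP(A\cap U_i)\,\frac{p(t_i,t_j)}{q_{t_j}}\,\PP(V_j\cap B).
\]
The ratio differs from one by at most $(\kappa+r)/\rho$. By the first claim, each of $\bigcup_iU_i$ and $\bigcup_jV_j$ fails with probability at most $\vartheta^m+2r/\rho$. Summing over $i$ and $j$ gives the second claim.
\end{proof}

Inertia enters through the following fact.

\begin{lemma}\label{lem:descent}
Assume \textup{(H1)} and \textup{(H2)} on an interval $J$. Let $(Y_u)_{u\in J}$ be a nondecreasing random sequence, $\phi$ a deterministic function on $J$, and $G$ an event with $\PP(G^c)\le\rho/2$. Suppose that $|Y_u-\phi(u)|\le\xi$ on $G\cap Z_u$ for each $u\in J$. Then $\phi(v)\ge\phi(u)-8\xi/\rho$ for all $u\le v$ in $J$. If $Y_u$ does not depend on $u$, then $|\phi(v)-\phi(u)|\le8\xi/\rho$.
\end{lemma}

\begin{proof}
If $w<w'$ and $\phi(w')<\phi(w)-2\xi$, then $G\cap Z_w\cap Z_{w'}$ is null. By (H2), $\phi$ therefore drops by at most $2\xi$ in one step. Let $u_0=u$, and let $u_{i+1}$ be the first time in $(u_i,v]$ at which $\phi<\phi(u_i)-2\xi$, as long as there is one. This gives $u_0<\dots<u_m$ with $\phi(u_{i+1})\ge\phi(u_i)-4\xi$ and $\phi(v)\ge\phi(u_m)-2\xi$. The events $G\cap Z_{u_i}$ are disjoint up to null sets and have probability at least $\rho/2$. So $m+1\le2/\rho$, which proves the first claim. For the second, apply the first also to $-Y$ and $-\phi$.
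\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:rec}]
Put $\xi=\eta\rho/20$ and $h=\lceil\xi^{-3}\rceil$. Take $A,B$ as in the definition of $\alpha(I)$, and write $M_u=\PP(B\mid\mF_u)=g_u(X_u)$ for $u\in I$. Martingale increments are orthogonal, so one of the $h$ intervals, say $J=[a,b]$, has $\EE(M_b-M_a)^2\le1/h$. By Doob's inequality, the event $G=\{\max_{u\in J}|M_u-M_a|\le\xi\}$ has $\PP(G^c)\le\xi$.

Apply Lemma~\ref{lem:descent} with $Y_u=M_a$ and $\phi(u)=g_u(z_u)$. On $G\setminus\mN(J)$ it gives $|M_a-\phi(a)|\le9\xi/\rho$. Therefore
\[
|\PP(A\cap B)-\PP(A)\PP(B)|=\big|\EE[(\one_A-\PP(A))(M_a-\phi(a))]\big|\le\frac{9\xi}\rho+\xi+\frac\eta2\le\eta.\qedhere
\]
\end{proof}

\section{Proof of Theorem \ref{thm:finite}}\label{app:finite}
The inequality $D_0\le D$ is obvious. By \eqref{eq:alpha} we have $\rho\gamma\le\alpha$, so \eqref{eq:scale} gives $\Gamma_\gamma\preceq\Gamma_\alpha$. We prove the remaining relations in turn.

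\subsection{The bounds $D\preceq\Gamma_\gamma$ and $D\preceq\Gamma_\lambda$}
Let $\sigma=\gamma$, or let $\sigma=\lambda$ and assume (H2). Fix $\delta$, put $C_0=1200/\delta^2$, and choose $\eta>0$ with
\[
\eta\le\rho\delta/8,\qquad32\rho^{-2}\eta^{\delta/8}\le1/e.
\]
If $\sigma=\gamma$, take $m$ with $(1-\rho/2)^m\le\eta/4$ and put $h=4m$. If $\sigma=\lambda$, take $h=h(\eta,\rho)$ from Lemma~\ref{lem:rec}. Below, $\delta'\le\delta/(32h)$ is small enough and $R_0\ge1$ is large enough in terms of these constants.

It suffices to show that $\Gamma_\sigma(\delta')<e^{-R}$ implies $D(\delta)\le Ce^{-R}$. By increasing $C$, we may assume $R\ge R_0$.

\medskip
\noindent\textsc{Step 1: cells.}
Let $E$ be given by Lemma~\ref{lem:exc} for $\delta'$, and put $Q=\lceil C_0R\rceil$. Repeat each variable $X_u$ exactly $hQ$ times, and dilate $E$ accordingly. This preserves (H1), (H2), the density of $E$ and \eqref{eq:decay}. Indeed, an interval of the new chain has the same weight as its projection, whose relative length is at least as large. The operation does not decrease $D$. So we may assume that $hQ$ divides $N$.

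Split $T$ into consecutive \emph{cells} $\mC_1,\dots,\mC_Q$ of length $\ell=N/Q$, and split each cell into $h$ equal \emph{pieces}. A cell is \emph{good} if none of its pieces is contained in $E$. At most $2h\delta'Q$ cells are not good. For $I\not\subset E$,
\begin{equation}\label{eq:decay2}
\sigma(I)\le e^{-R}+\exp\Big(-\frac{|I|}{4C_0\delta'\ell}\Big).
\end{equation}
We claim that, for every good cell $\mC$ and every union $U$ of consecutive cells, $g$ of which are good,
\begin{equation}\label{eq:cells}
\alpha(\mC)\le\eta\qquad\text{and}\qquad\PP(\mN(U))\le\frac8\rho\big(\eta^g+e^{-R}\big).
\end{equation}

If $\sigma=\lambda$, then by \eqref{eq:decay2} each piece of a good cell is missed with probability at most $\eta/2$. The first bound follows from Lemma~\ref{lem:rec}. The second is trivial for $g=0$ and follows from \eqref{eq:decay2} for $g\ge1$.

If $\sigma=\gamma$, choose a point outside $E$ in each even-numbered piece of each good cell, and list these points as $t_1<t_2<\cdots$. Since $t_j-t_i\ge(j-i)\ell/h$, the hypothesis of Lemma~\ref{lem:renewal} holds with $r=4e^{-R}$ and $\kappa=4\exp(-1/(4C_0h\delta'))$. Each good cell contains $2m$ of the points, so that lemma gives both bounds.

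\medskip
\noindent\textsc{Step 2: few good cells are missed.}
We show that
\begin{equation}\label{eq:missed}
\PP(\text{at least }\delta Q/4\text{ good cells are missed})\le Ce^{-R}.
\end{equation}
Let $g_0=\lceil R/\log(1/\eta)\rceil$, so that $\eta^{g_0}\le e^{-R}\le\eta^{g_0-1}$. Arrange the good cells in successive groups of $g_0$, discarding an incomplete last group. There are at most $Q/g_0\le2C_0\log(1/\eta)$ groups. By \eqref{eq:cells}, the probability that the interval spanned by some group is missed is at most $Ce^{-R}$.

Outside this event, each maximal run $U$ of missed cells contains $g\le2g_0-2$ good cells. For such a $U$, \eqref{eq:cells} gives $\PP(\mN(U))\le16\rho^{-1}\eta^{g/2}$. Fix a possible set of missed cells, with runs of this kind and with at least $\delta Q/4$ good cells. Each run after the first is immediately preceded by a visited cell. Apply the Markov property at the first visit in that cell, starting with the last run, and use $\PP(\,\cdot\mid Z_u)\le\PP(\cdot)/\rho$. This shows that the fixed set occurs with probability at most $(16\rho^{-2})^Q\eta^{\delta Q/8}$. There are at most $2^Q$ sets, so their total probability is at most $e^{-Q}\le e^{-R}$. This proves \eqref{eq:missed}.

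\medskip
\noindent\textsc{Step 3: concentration.}
Given an observable, let
\[
\xi_j=\frac1\ell\sum_{u\in\mC_j}\big(f_u(X_u)-\EE f_u(X_u)\big)\in[-1,1].
\]
Let $\tau_j$ be the first visit in $\mC_j$, or the last point of $\mC_j$ if there is none. For $j\le Q-2$ put $W_j=\xi_{j+2}-\EE[\xi_{j+2}\mid\mF_{\tau_j}]$. Along each residue class modulo $3$, the $W_j$ are martingale differences bounded by $2$. Azuma's inequality gives
\[
\PP\Big(\Big|\sum_jW_j\Big|\ge\delta Q/4\Big)\le6e^{-\delta^2Q/1152}\le6e^{-R}.
\]
If $\mC_j$ is visited and $\mC_{j+1}$ is good, then $|\EE[\xi_{j+2}\mid\mF_{\tau_j}]|\le\eta/\rho$ by \eqref{eq:alpha} and \eqref{eq:cells}. Otherwise we bound it by one. Using \eqref{eq:missed}, we find that with probability at least $1-Ce^{-R}$,
\[
\Big|\sum_j\xi_j\Big|\le2+\frac{\delta Q}4+\frac{\eta Q}\rho+\frac{\delta Q}4+4h\delta'Q<\delta Q.
\]
Hence $D(\delta)\le Ce^{-R}$.

\subsection{The bound $\Gamma_\alpha\preceq D$}
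We may assume $\Gamma_\alpha(\delta)>0$. Apply Lemma~\ref{lem:select} to $\alpha$, with $h=1$, $c_0=\rho^2/4$, and $K\ge4$ such that $4^{1-K}\le\rho^2/8$. In case $(a)$, Lemma~\ref{lem:trap} gives $\Gamma_\alpha(\delta)\le2D(\delta_1/2)$.

In case $(b)$, write $I_i=[s_i,t_i]$. Let $A_i$ be the event that $X_u\in B_u$ throughout $I_i$, with the sets of Lemma~\ref{lem:trap}. Put $u_0=\min I_1^*$ and $u_i=\max I_i^*$. By isolation and monotonicity, both $\alpha([u_{i-1},s_i])$ and $\alpha([t_i,u_i])$ are at most $\rho^2\alpha(I_i)/8$. Therefore
\[
\PP(Z_{u_{i-1}}\cap A_i\cap Z_{u_i})\ge\rho^2\PP(A_i)-\rho^2\alpha(I_i)/4\ge c_0\alpha(I_i).
\]
By the Markov property at the times $u_i$, all these events occur together with probability at least $\prod_i(c_0\alpha(I_i))\ge\Gamma_\alpha(\delta)$. Take $f_u=\one_{B_u}$ on $\bigcup_iI_i$ and $f_u=0$ elsewhere. On $\bigcap_iA_i$ its centered sum is at least $\delta_1N/2$. Thus $\Gamma_\alpha(\delta)\le D(\delta_1/2)$.

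\subsection{The bound $\Gamma_\lambda\preceq D_0$}
The observable can no longer be switched off outside the traps. The next lemma shows that a missed interval lowers the total number of visits, unless this number already fluctuates.

\begin{lemma}\label{lem:comp}
Let $Y$ be the number of visits of a Markov chain indexed by $[a,b]$. Let $I=[s,t]$ have length $n$, and assume \textup{(H1)} and \textup{(H2)} on an interval $J$ with $[s-1,t+1]\subset J\subset[a,b]$. Let $F$ be the event that $I$ is missed and that $J$ contains visits on both sides of $I$. Put $\epsilon=\rho^8/12800$. If $\PP(F)>0$ and $\Var Y\le\epsilon n^2$, then $\EE[Y\mid F]\le\EE Y-\epsilon n$.
\end{lemma}

\begin{proof}
Let $Y_u$ be the number of visits in $[a,u]$, and put $\phi(u)=\EE Y-\EE[Y-Y_u\mid Z_u]$ for $u\in J$. On $Z_u$, the martingale $M_u=\EE[Y\mid\mF_u]-\EE Y$ equals $Y_u-\phi(u)$. Let $\xi=\rho^3n/80$. By Doob's inequality, $G=\{\max_u|M_u|\le\xi\}$ has $\PP(G^c)\le\rho^2/2$. So Lemma~\ref{lem:descent} applies.

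For $w\in I$, the Markov property gives $\PP(G\cap Z_{w-1}\cap Z_w\cap Z_{w+1})\ge\rho^2/2$. Hence, with positive probability, $G$ occurs and at least $\rho^2n/2$ points $w\in I$ are the middle of three consecutive visits. Such a path has at least $2+\rho^2n/2$ visits in $[s-1,t+1]$. The first and last of them, $u'$ and $v'$, satisfy $\phi(v')-\phi(u')\ge1+\rho^2n/2-2\xi$. By Lemma~\ref{lem:descent}, for all $u<s$ and $v>t$ in $J$,
\[
\phi(v)-\phi(u)\ge1+\rho^2n/2-18\xi/\rho\ge1+\rho^2n/4.
\]
The event $F$ is the disjoint union, over these $u,v$, of the events $F_{u,v}$ that $u$ and $v$ are successive visits. By the Markov property, whenever $\PP(F_{u,v})>0$,
\begin{align*}
\EE[Y\mid F_{u,v}]&=\EE[Y_u\mid Z_u]+1+\EE[Y-Y_v\mid Z_v]\\
&=\EE[Y\mid Z_u]+1-(\phi(v)-\phi(u)).
\end{align*}
Finally, $\EE[Y\mid Z_u]\le\EE Y+n\sqrt{\epsilon/\rho}\le\EE Y+\rho^2n/8$ by the Cauchy--Schwarz inequality. So $\EE[Y\mid F]\le\EE Y-\rho^2n/8$.
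\end{proof}

Assume $\Gamma_\lambda(\delta)>0$. Let $h_0=h(\rho^2/2,\rho)$ be given by Lemma~\ref{lem:rec}. Choose $K\ge4$ with $4^{1-K}\le\rho^2/4$, and put $h=2h_0+1$ and $L=2hK+1$. Let $\epsilon$ be the constant of Lemma~\ref{lem:comp} with $\rho^3/4$ in place of $\rho$, and let $c_1=\epsilon/(4L^2)$. Apply Lemma~\ref{lem:select} to $\lambda$ with $c_0=c_1\rho^2/4$.

In case $(a)$, missing $I$ produces a deviation of at least $\rho|I|$ on $I$. Hence $\Gamma_\lambda(\delta)\le D_0(\rho\delta_1)$.

In case $(b)$, consider one of the isolated intervals, $I=[s,t]$, and put $n=|I|$. Every subinterval of $I^*$ of length $Kn$ is missed with probability at most $\frac{\rho^2}4\PP(\mN(I))$. By Lemma~\ref{lem:rec} and \eqref{eq:alpha},
\begin{equation}\label{eq:pin}
p(u,v)\ge\rho/2\quad\text{whenever }[u,v]\subset T\text{ contains }h_0Kn\text{ points of }I^*.
\end{equation}
Put $a=s-(h_0+1)Kn$, $b=t+(h_0+1)Kn$ and $J=[s-Kn,t+Kn]$. Under the bridge law $\widetilde\PP=\PP(\,\cdot\mid Z_a\cap Z_b)$, the process on $[a,b]$ is Markov. For $u\le v$ in $J$ and any event $H\subset Z_u\cap Z_v$ determined by $X_u,\dots,X_v$, \eqref{eq:pin} gives
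\[
\widetilde\PP(H)=\frac{p(a,u)\,\PP(H\mid Z_u)\,p(v,b)}{p(a,b)}\ge\frac{\rho^2}4\,\PP(H).
\]
So the bridge satisfies (H1) and (H2) on $J$ with constant $\rho^3/4$. Let $Y$ and $F$ be as in Lemma~\ref{lem:comp}. Isolation gives $\PP(F)\ge(1-\rho^2/2)\PP(\mN(I))\ge\lambda(I)$. Summing over the events $F_{u,v}$, we get $\widetilde\PP(F)\ge\rho^2\lambda(I)/4>0$.

We claim that some event $A$, determined by $X_a,\dots,X_b$, satisfies
\begin{equation}\label{eq:A}
\widetilde\PP(A)\ge c_1\lambda(I)\qquad\text{and}\qquad\widetilde\EE[Y\mid A]\le\widetilde\EE Y-c_1n.
\end{equation}
If the variance of $Y$ under $\widetilde\PP$ is at most $\epsilon n^2$, take $A=F$ and use Lemma~\ref{lem:comp}. Otherwise, since $0\le Y\le Ln$, we have $\widetilde\EE(\widetilde\EE Y-Y)^+\ge\epsilon n/(2L)$. Then $A=\{Y\le\widetilde\EE Y-\epsilon n/(4L)\}$ has probability at least $c_1$, and \eqref{eq:A} holds again.

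Construct $a_i,b_i,A_i$ in this way for each $I_i$, and put
\[
\Omega_0=\bigcap_{i=1}^m(Z_{a_i}\cap Z_{b_i}),\qquad\Omega_1=\Omega_0\cap\bigcap_{i=1}^mA_i.
\]
By \eqref{eq:pin}, $\PP(\Omega_0)\ge(\rho/2)^{2m}$. Given $\Omega_0$, the portions of the path cut out by the times $a_i,b_i$ are independent, and the portion on $[a_i,b_i]$ has the bridge law. Let $S$ be the number of visits in $T$. By \eqref{eq:A},
\[
\PP(\Omega_0)\ge\PP(\Omega_1)\ge\prod_i(c_0\lambda(I_i))\ge\Gamma_\lambda(\delta),\qquad\EE[S\mid\Omega_0]-\EE[S\mid\Omega_1]\ge c_1\delta_1N.
\]
Put $\delta_2=c_1\delta_1/4$. Given one of the events $\Omega_0,\Omega_1$, the variable $|S-\EE S|\le N$ has mean at least $2\delta_2N$. It is then at least $\delta_2N$ with conditional probability at least $\delta_2$. Hence $\delta_2\Gamma_\lambda(\delta)\le D_0(\delta_2)$. \qed

\section{Proof of Corollary \ref{cor:cut}}\label{app:cut}
Let $d=|\mS|$, take a constant reference sequence $z$, and work at times so large that $\PP(X_n=X_{n+1}=x)\ge\rho$ for all $x$. Keeping the longest intervals of an optimal family shows that $m_k(\delta/j)\le\lceil m_k(\delta)/j\rceil$ for every integer $j\ge1$. So \eqref{eq:cut} is unchanged if $e$ is replaced by any number greater than one.

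\medskip
\noindent\textsc{Necessity.}
By Theorem~\ref{thm:one} the strong law holds, and hence so does \eqref{eq:weak}. Thus $\PP_k(X_u=x)\ge\rho/2$ for $u\in T_k$, all $x$ and $k$ large. Let $I\subset T_k$ be stalled, and let $w_u$ be the flow across its cut at step $u$. From any state, the chain stays on its side of the cut at that step with probability at least $\max\{\rho,1-w_u\}\ge e^{-w_u/\rho}$. Starting on the side that does not contain $z$, we get $\lambda_k(I)\ge c:=\rho e^{-1/\rho}/8$. So $\Gamma_{\lambda_k}(\delta)\ge c^{m_k(\delta)}$, and Theorem~\ref{thm:one} gives \eqref{eq:cut}.

\medskip
\noindent\textsc{Sufficiency.}
Put $\xi=\rho/(20d)$ and $\epsilon=\rho\xi^2/2$. Let $g(X_t)$ be centered with variance one, and write $M_u=\EE[g(X_t)\mid\mF_u]=g_u(X_u)$. We claim that $[s,t]$ is stalled if $\EE M_s^2\ge1-\epsilon$.

By Doob's inequality, $G=\{\max_{s\le u\le t}|M_u-M_s|\le\xi\}$ has $\PP(G^c)\le\rho/2$. Lemma~\ref{lem:descent}, with each state $x$ as reference, gives $|g_u(x)-g_s(x)|\le8\xi/\rho$. So $|g_s(X_u)-g_s(X_s)|<1/d$ on $G$. Since $\EE M_s^2\ge1/4$, the values of $g_s$ span a length at least one, and they leave a gap of length at least $1/d$. On $G$ the chain never crosses the cut defined by this gap. The probability that the first crossing goes from $x$ to $y$ at step $u$ is therefore at least $\frac\rho2P_u(x,y)$. These events are disjoint and contained in $G^c$. So the total flow is at most one, as claimed.

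Partition an interval $I$ from the left into maximal stalled intervals, and let $n(I)$ be their number. If $s_i$ and $s_{i+1}$ are successive left endpoints, then $[s_i,s_{i+1}]$ is not stalled. With $\vartheta=\sqrt{1-\epsilon}$, the claim gives $\alpha(I)\le\vartheta^{n(I)-1}$.

The interval $[s,\lceil3s/2\rceil]$ covers at least one eighth of some block $T_k$, and $m_k(1/8)\to\infty$ by \eqref{eq:cut}. This gives \eqref{eq:weak}, hence (A). By \eqref{eq:alpha}, $\rho\vartheta\,\gamma_k(I)\le\vartheta^{n(I)}$. Then \eqref{eq:scale} gives $\Gamma_{\gamma_k}(\delta)\le C\vartheta^{m_k(\delta_1)}$, hence (B). Theorem~\ref{thm:main} concludes. \qed

\section{Proof of Corollary \ref{cor:cap}}
We first compare hitting probabilities, by a standard policy-improvement argument.

\begin{lemma}\label{lem:compare}
Let $P$ be irreducible on a finite set $\mS$, and let $L\ge1$. Let $\mathcal K$ be the set of stochastic matrices whose off-diagonal entries are within a factor $L$ of those of $P$. For any chain with transition matrices in $\mathcal K$, any starting state and any $a\ne b$, the probability of hitting $a$ before $b$ is within a factor $L^{2|\mS|}$ of the same probability for $P$.
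\end{lemma}

\begin{proof}
Let $g_K(x)$ be this probability for the homogeneous chain with matrix $K\in\mathcal K$. For $x\notin\{a,b\}$, the forest formula \cite[Chapter 6, Lemma 3.3]{FW} writes $g_K(x)$ as a ratio of two sums of products of $|\mS|-2$ off-diagonal entries of $K$, over index sets that do not depend on $K$. So the lemma holds for homogeneous chains.

Choose $K$ in the compact set $\mathcal K$ to maximize $\sum_xg_K(x)$. Then $K'g_K\le g_K$ outside $\{a,b\}$ for every $K'\in\mathcal K$. Otherwise, replacing one row of $K$ by that of $K'$ would make $g_K$ subharmonic, strictly so at one point, and would increase the sum. Hence $g_K(X_u)$, stopped on $\{a,b\}$, is a supermartingale. This gives the upper bound. As $\{a,b\}$ is hit almost surely, a minimizing $K$ gives the lower bound.
\end{proof}

Let $r_n(y)$ be the probability that the homogeneous chain with matrix $P_n$, started at $z$, reaches $y$ before returning to $z$. Counting the visits to $y$ in one excursion gives $r_n(y)/\beta_n(y)=\pi_n(y)/\pi_n(z)$. Thus $r_n(y)\asymp\pi_n(y)\beta_n(y)\le\beta_n(y)$.

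Write $r(y)$ and $\beta(y)$ for the values at $n=2^k$. By \eqref{eq:doubling} and Lemma~\ref{lem:compare}, applied after the first step, $r_n(y)\asymp r(y)$ and $\beta_n(y)\asymp\beta(y)$ for $n\in T_k$. So \eqref{eq:cap} is equivalent to
\begin{equation}\label{eq:cap2}
\sum_k2^kr(y)\,e^{-\delta2^k\beta(y)}<\infty\quad\text{for all }y\ne z\text{ and }\delta>0.
\end{equation}

Let $\psi(u,j)=\PP(\mN([u+1,u+j])\mid Z_u)$, where $2^{k-1}\le u<u+j\le2^{k+2}$. Freezing the matrices after time $2^{k+2}$ does not change $\psi(u,j)$. By Lemma~\ref{lem:compare}, an excursion from $z$ then reaches $y$ with probability of order $r(y)$. After each passage at $y$, it ends before returning to $y$ with conditional probability of order $\beta(y)$. It spends at least $j$ steps away from $z$ if it passes $j$ times through some state, and only if it passes at least $j/|\mS|$ times through some state. Hence
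\begin{equation}\label{eq:tail}
c\max_{y\ne z}r(y)\big(1-C\beta(y)\big)_+^j\le\psi(u,j)\le C\max_{y\ne z}r(y)e^{-c\beta(y)j}.
\end{equation}

\medskip
\noindent\textsc{Necessity.}
If $v_n-\EE v_n\to0$ almost surely, then $z$ is visited infinitely often, and both (A) and Theorem~\ref{thm:one}$(iii)$ hold. Let $\delta<1/4$, $j=\lceil\delta2^k\rceil$ and $I=[2^k,2^k+j-1]$. Decomposing at the last visit before $I$, we get for large $k$
\[
4\Gamma_{\lambda_k}(\delta)\ge\PP_k(\mN(I))\ge\sum_{u=2^k-j}^{2^k-1}\PP_k(Z_u)\,\psi(u,2j)\ge c\,j\,r(y)\big(1-C\beta(y)\big)_+^{2j}.
\]
If $C\beta(y)\le1/2$, the last factor is at least $e^{-4C\beta(y)j}$. The other values of $k$ always contribute a finite amount to \eqref{eq:cap2}. As $\delta$ is arbitrary, \eqref{eq:cap2} follows.

\medskip
\noindent\textsc{Sufficiency.}
By \eqref{eq:cap2} and \eqref{eq:tail}, $\sum_u\psi(u,\lceil\delta u\rceil)<\infty$. So almost surely only finitely many visits $u$ are followed by $\lceil\delta u\rceil$ steps without a visit. Since there are infinitely many visits, the first condition in Theorem~\ref{thm:one}$(iii)$ holds.

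For $I=[s,t]\subset T_k$, decomposing at the last visit before $I$ gives
\[
\lambda_k(I)\le\sum_{u=2^{k-1}}^{s-1}\psi(u,t-u)\le C\max_{y\ne z}\ r(y)\min\{2^k,1/\beta(y)\}\,e^{-c\beta(y)|I|}.
\]
Since $r(y)\le C\beta(y)$, there is a constant $c_0\in(0,1]$ such that
\[
c_0\lambda_k(I)\le\max_{y\ne z}\ \min\{1,2^kr(y)\}\,e^{-c\beta(y)|I|}.
\]
Take a disjoint family of total length at least $\delta2^k$, and group its members according to the maximizing $y$. One group has total length at least $\delta2^k/|\mS|$. Therefore
\[
\Gamma_{c_0\lambda_k}(\delta)\le\max_{y\ne z}\ 2^kr(y)\,e^{-c\delta2^k\beta(y)/|\mS|},
\]
which is summable for every $\delta$. By \eqref{eq:scale}, the second condition in Theorem~\ref{thm:one}$(iii)$ holds, and the strong law follows. \qed

\end{document}
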